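\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Span}{\operatorname{span}}

\title{Semi-global invariants for focus-focus singularities\\ in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, up to symplectic equivalence, the germs of integrable systems along a compact leaf whose singular points are products of elliptic and focus-focus blocks. The dimension, the rank, the number of blocks and the number of singular orbits are arbitrary, and the non-splitting condition is not assumed. The invariants consist of a periodic tiling by parallelepipeds and of Taylor expansions along the set of critical values.
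\end{abstract}

\noindent\textbf{Keywords:} integrable systems, Lagrangian fibrations, focus-focus singularities, normal forms, tilings.

\noindent\textbf{Math.\ Class.:} 37J35, 53D12, 53D20, 70H06, 52C22.

\section{Introduction}

The Liouville foliation of an integrable system has no symplectic moduli near a regular torus, nor near a non-degenerate singular point. Moduli appear near a whole singular leaf. They were found by Dufour, Molino and Toulet \cite{DMT} for one degree of freedom. For two degrees of freedom, V\~u Ng\d{o}c \cite{VN} proved that a leaf with one focus-focus point is classified by a formal power series in two variables, the Taylor series of a regularised action (see \cite{SVN} for the finite symmetry group acting on this series). Later work went in three directions.
\begin{itemize}
\item In dimension four, Pelayo and Tang \cite{PT} classified the leaves with several focus-focus points, as conjectured in \cite{VN}. Bolsinov and Izosimov \cite{BI} gave the smooth, non-symplectic classification.
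\item For a single focus-focus block in higher dimension, Casta\~no-Bernard \cite{CB} classified the fibrations of dimension six near the product of a pinched torus and a circle. Wacheux \cite{W} obtained the asymptotics of the actions in any dimension.
\item For several blocks, the classification results known to us are topological. Zung \cite{Z} decomposed non-degenerate singularities into almost direct products, and Izosimov \cite{I} classified those without hyperbolic blocks. Both assume the \emph{non-splitting condition}: all the critical values near the leaf are already attained near any one of its compact orbits.
\end{itemize}

In this article we give the symplectic classification of all compact leaves built from elliptic and focus-focus blocks, with no further hypothesis. Two features are new. First, such a leaf need not be an almost direct product. Its orbits are the cells of a torus tiled by parallelepipeds, every tiling that carries suitable labels occurs, and non-splitting forces the tiling to be a grid. Second, even at a leaf of rank zero, Taylor series at one point no longer suffice. One needs expansions along the whole set of focus-focus critical values.

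The plan of the proof, the regularisation of the actions and the removal of flat terms by a path method come from \cite{VN}. The systematic use of fibre translations, and the formula in Lemma~\ref{l:unique}(b), are close to \cite{PT}. Complete fans were attached to orbits of $\R^n$-actions by Zung and Minh \cite{ZM}. Our models are smooth real relatives of Mumford's degenerating abelian varieties \cite{Mu} and of hypertoric Hitchin systems \cite{GM}; tilings by zonotopes appear in hypertoric geometry in \cite{AP}.

\section{Statement of the results}

Let $(M,\omega)$ be a symplectic manifold of dimension $2n$. Let $F$ be a proper smooth map from $M$ to a neighbourhood of $0\in\R^n$, with Poisson commuting components. The \emph{leaves} are the connected components of its level sets. We assume that $\Lambda=F^{-1}(0)$ is a single leaf. Smooth means $C^\infty$, and a function is \emph{flat along} a set if it vanishes there with all its derivatives.

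\begin{defi}\label{d:tf}
The leaf $\Lambda$ is of \textbf{toric-focus type} if each of its points is the origin of symplectic coordinates $(x,\xi,\zeta,z,w)\in T^*\R^r\times\C^{k_e}\times\C^\kappa\times\C^\kappa$ in which
\[
F=g\bigl(\xi,\ \tfrac12|\zeta_1|^2,\dots,\tfrac12|\zeta_{k_e}|^2,\ z_1w_1,\dots,z_\kappa w_\kappa\bigr)
\]
for a local diffeomorphism $g$ of $(\R^n,0)$. The symplectic form in the variables $(z_j,w_j)$ is $\re(dw_j\wedge dz_j)$. The integer $\kappa$, which depends on the point, is its \textbf{depth}.
\end{defi}

The name is taken from \cite{RWZ}. By the normal form theorem of Vey in the analytic case, and of Eliasson and Miranda--Zung in the smooth case \cite{V,E,MZ}, the definition says that all singular points of $\Lambda$ are non-degenerate and have no hyperbolic block. It is not clear that the smooth theorem has a complete written proof for all mixed types \cite[\S1.2]{KO}. We therefore take the normal form as the definition, and no proof below depends on that theorem.

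\begin{defi}
Two germs $(M,F,\Lambda)$ and $(M',F',\Lambda')$ are \textbf{equivalent} if a symplectomorphism between saturated neighbourhoods of $\Lambda$ and $\Lambda'$ maps $\Lambda$ to $\Lambda'$ and leaves to leaves.
\end{defi}

A \emph{corner} is the germ at $0$ of a set $Q=\{I_1\ge0,\dots,I_{k_e}\ge0\}\subset\R^n$, where the $I_i$ vanish at $0$ and have independent differentials. We denote by $\cO$ the space of germs of smooth real functions on $Q$ that vanish at $0$. For $c\in\C$ we put
\[
\ell(c)=\re(c-c\ln c),\qquad\text{so that}\qquad d\ell=-\re(\ln c\,dc).
\]
Modulo $2\pi\Z\,\im c$, this does not depend on the determination of the logarithm, and
\begin{equation}\label{e:ell}
\ell(\bar c)=\ell(c),\quad \ell(-c)=-\ell(c)+\pi\im c,\quad
\ell(c+\delta)-\ell(c)=-\delta\!\int_0^1\!\ln|c+u\delta|\,du\quad(\delta\in\R).
\end{equation}

\begin{defi}\label{d:datum}
A \textbf{datum} consists of the following objects.
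\begin{enumerate}
\item A corner $Q$ and a lattice $P\subset\cO$ of rank $n-k$, with a basis that contains $I_1,\dots,I_{k_e}$ and has independent differentials at $0$. We put $V=T_0^*\R^n/\Span dP(0)$, a vector space of dimension $k$.
\item A face-to-face tiling of $V$ by parallelepipeds, invariant under a lattice $L\subset V$ of rank $k$. It makes the torus $X=V/L$ a cell complex. A \textbf{zone} is a class of edges of $X$ for the equivalence relation generated by being parallel edges of one cell. Each zone $j$ is oriented, so that its edges are translates of a vector $v_j$. We write $Z(\tau)$ for the set of zones of the edges of a cell $\tau$.
\item For each zone, a function $c_j=h_j+\ii J_j$, with $h_j\in\cO$ and $J_j\in P$, such that $dh_j(0)$ projects to $v_j$. For each cell $\tau$, the $I_i$ and the $J_j$, $j\in Z(\tau)$, must form part of a basis of $P$.
\item A homomorphism $S:L\to\cO/2\pi P$.
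\end{enumerate}
\end{defi}

Put $\Sigma_j=\{c_j=0\}$ and $\Sigma=\bigcup_j\Sigma_j$. For $\gamma\in L$, let $n_j(\gamma)$ be the algebraic number of edges of zone $j$ in an edge path from a vertex $a$ to $a+\gamma$. The \emph{actions} of the datum are the functions
\begin{equation}\label{e:A}
A_\gamma=S_\gamma+\sum_j n_j(\gamma)\,\ell(c_j),
\end{equation}
defined on $Q\setminus\Sigma$ modulo $2\pi P$. To \emph{reorient} a zone is to change the signs of $v_j,c_j,n_j$ and to add $\pi n_jJ_j$ to $S$. By \eqref{e:ell} this does not change $A$.

\begin{defi}\label{d:eq}
Two data are \textbf{equivalent} if, after pulling back the second by a diffeomorphism of corners, translating its tiling and reorienting some zones, they have the same $Q$, $P$, $L$ and oriented tiling, and
\begin{enumerate}
\item[(a)] $J_j'=\pm J_j$, and $h_j'-h_j$ is flat along $\Sigma_j$, for each $j$;
\item[(b)] $A'_\gamma-A_\gamma$, which is smooth by (a) and \eqref{e:ell}, is flat along $\Sigma$ modulo $2\pi P$, for each $\gamma\in L$.
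\end{enumerate}
\end{defi}

In particular, $h_j$ and $S$ matter only through their Taylor expansions along $\Sigma$.

\begin{theo}\label{t:main}
In every dimension, the equivalence classes of germs along a leaf of toric-focus type are in natural bijection with the equivalence classes of data.
\end{theo}

In this bijection $Q$ is the image of $F$, the lattice $P$ generates a torus action, the cells of $X$ are the orbits in $\Lambda$, and $\Sigma$ is the set of focus-focus critical values. The $A_\gamma$ are the action integrals that do not come from $P$.

The non-splitting condition means that there are only $k$ distinct germs $\Sigma^1,\dots,\Sigma^k$ among the $\Sigma_j$. In this case the remaining diffeomorphisms can be eliminated. Let $m_i$ be the number of zones over $\Sigma^i$. After some discrete choices, called a \emph{marking} and listed in Section~\ref{s:normal}, the corner has standard coordinates in which $\Sigma^i=\{h_i=J_i=0\}$. Apart from its discrete type, the datum then reduces to $k$ tuples
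\[
D_i=(S_i,h_{i,1},\dots,h_{i,m_i-1})\in\cO^{m_i},
\]
subject only to
\begin{equation}\label{e:cond}
h_{i,a}|_{\Sigma^i}=0,\qquad \frac{\partial h_{i,a}}{\partial h_i}(0)>0 .
\end{equation}
Let $\cI_i\subset\cO$ be the space of germs flat along $\Sigma^i$. An element of $\cO/\cI_i$ is a formal series in $(h_i,J_i)$ whose coefficients are smooth functions of the other $n-2$ variables.

\begin{theo}\label{t:normal}
There are linear complements $C_i$ of $\cI_i$ in $\cO$ such that each equivalence class of marked non-splitting germs contains exactly one datum with $D_i\in C_i^{m_i}$ for all $i$. The classes of a given discrete type are thus parametrised by $m_1+\dots+m_k$ formal series, subject only to \eqref{e:cond}. If $k=1$, these series are the Taylor expansions along $\Sigma$ of any datum of the class.
\end{theo}

For $n=2$ and $k=1$ one recovers the theorems of \cite{VN} ($m_1=1$) and \cite{PT} ($m_1>1$). For $k\ge2$ the complements $C_i$ are not canonical.

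Sections~\ref{s:local} to~\ref{s:actions} construct the datum of a germ. Sections~\ref{s:uniq} to~\ref{s:surj} prove Theorem~\ref{t:main}, and Section~\ref{s:normal} proves Theorem~\ref{t:normal}. We end with some examples.

\section{Local charts}\label{s:local}

Everything is considered over an unspecified small neighbourhood of $0\in\R^n$. A covector $\alpha\in T_b^*\R^n$ acts on $F^{-1}(b)$ by the time-one flow $\Phi^\alpha$ of the Hamiltonian $\alpha\cdot F$. A 1-form $\alpha$ thus gives a map $\Phi^\alpha$, which is symplectic if and only if $\alpha$ is closed on the image of $F$. A \emph{morphism} is an $F$-preserving local symplectomorphism. Morphisms commute with the flows.

Let $Q=\{I\ge0\}$ be a corner. Let $c_j=h_j+\ii J_j$, $1\le j\le\kappa$, be such that the functions $I_i,h_j,J_j$ vanish at $0$ and have independent differentials. Let $N(c)$ be the set of all $(\alpha,\zeta,z,w)$ with $\alpha\in T_b^*\R^n$, $b\in Q$, $\frac12|\zeta_i|^2=I_i(b)$ and $z_jw_j=c_j(b)$, modulo the relations
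\begin{equation}\label{e:rel}
(\alpha+t\,dI_i,\zeta_i)\sim(\alpha,e^{\ii t}\zeta_i),\qquad
(\alpha+\re(a\,dc_j),z_j,w_j)\sim(\alpha,e^az_j,e^{-a}w_j)
\end{equation}
for $t\in\R$, $a\in\C$. This is a symplectic reduction of $T^*\R^n\times\C^{k_e}\times\C^{2\kappa}$. Its momentum map is $F=b$, and signs are chosen so that $\Phi^\beta$ adds $\beta$ to $\alpha$. If functions $\xi_l$ complete $(I,h,J)$ to a coordinate system, each class has a unique representative with $\alpha=\sum x_l\,d\xi_l$. This identifies $N(c)$ with the model of Definition~\ref{d:tf}.

Call $b$ \emph{generic} if no $I_i$ and no $c_j$ vanishes at $b$. A generic fibre of $N(c)$ is a single orbit, with stabiliser $2\pi\Span_\Z(dI_i,dJ_j)$. The fibre over $0$ consists of $3^\kappa$ orbits, called \emph{strata} and labelled by $s\in\{+,0,-\}^\kappa$. Here $s_j=+$ if $z_j\ne0$, $s_j=-$ if $w_j\ne0$, and $s_j=0$ otherwise. Setting $(z_j,w_j)=(1,c_j)$ when $s_j=+$, and $(z_j,w_j)=(c_j,1)$ when $s_j=-$, gives an injective morphism
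\[
\iota_s:N\bigl((c_j)_{s_j=0}\bigr)\longrightarrow N(c),
\]
which sends the origin into the stratum $s$. For $\kappa=1$, the relations \eqref{e:rel} give
\begin{equation}\label{e:pass}
\iota_+=\iota_-\circ\Phi^{d\ell(c)}\qquad\text{over }\{c\ne0\}.
\end{equation}

A \emph{chart} is a morphism $\chi$ from some $N(c)$ to a system with complete flows. Its \emph{centre} is $\chi(0)$, and we call it a chart \emph{of} the orbit of $\chi(0)$. A \emph{box} is a subset of $N(c)$ on which $|x|$, $|\xi|$, $|\zeta_i|$, $|z_j|$, $|w_j|$ are less than a given constant.

\begin{lemm}\label{l:ext}
A morphism from a box to a system with complete flows extends uniquely to a chart. If two such morphisms agree near one point of the fibre over $0$, they agree near the origin.
\end{lemm}

\begin{proof}
Every point of $N(c)$ over a small neighbourhood of $0$ can be moved into the box by the flows, so we put $\chi(\Phi^\alpha p)=\Phi^\alpha\chi(p)$. This is consistent. Indeed, along the path $\Phi^{t\alpha}p$ the coordinate $x$ is affine in $t$ and $|z_j|,|w_j|$ are monotone, so the path stays in the box if its ends do.

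If two charts agree near a point of the fibre over $0$, they agree at a point of each generic fibre close to it, hence on all these fibres, hence on their closure.
\end{proof}

Since $\Lambda$ is connected, we obtain an \emph{identity principle}: two morphisms defined near $\Lambda$ that agree near one of its points agree near $\Lambda$.

\begin{lemm}\label{l:zero}
Let $\chi,\chi'$ be two charts of the same orbit, both defined on $N(\emptyset)$. Then $\chi'=\chi\circ\Phi^{df}$ for some $f\in\cO$. If they have the same centre, one can take $df(0)\in\Span dI(0)$.
\end{lemm}

\begin{proof}
After composing with the flow of a linear function, the centres agree. Near the origin, $\chi^{-1}\chi'$ commutes with the flows, so it has the form $(x,\xi,\zeta)\mapsto(x+a(\xi,\zeta),\xi,\zeta'(\xi,\zeta))$ with $a(0)=0$. For real $\zeta$, the function $a$ is even in each $\zeta_i$, while $\zeta_i'$ is odd in $\zeta_i$ and even in the other variables. By Whitney's theorem on even functions \cite{Wh} and rotational equivariance, $a=a(\xi,I)$ and $\zeta_i'=e^{\ii\theta_i(\xi,I)}\zeta_i$, with $a$ and $\theta_i$ smooth on $Q$. So $\chi^{-1}\chi'=\Phi^\alpha$ with $\alpha=\sum a_l\,d\xi_l+\sum\theta_i\,dI_i$. This form is closed, hence exact.
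\end{proof}

The next lemma extends \cite[Lemmas 4.1 and 5.1]{VN} to several blocks with parameters.

\begin{lemm}\label{l:unique}
\textup{(a)} Let two charts, built on functions $(I,c)$ and $(I',c')$, have the same centre. After renumbering, and replacing some $c_j'$ by $-c_j'$ or $\pm\bar c_j'$, we have $I'=I$, and each $c_j'-c_j$ is real and flat along $\{c_j=0\}$. The change of chart then preserves the labels of the strata.

\textup{(b)} Conversely, if $c'$ is obtained from $c$ by changes of sign, conjugations, and addition to each $c_j$ of a real function flat along $\{c_j=0\}$, then $N(c)$ and $N(c')$ are isomorphic by a morphism that preserves the origin.
\end{lemm}

\begin{proof}
(b) The maps $(z_j,w_j)\mapsto(w_j,-z_j)$ and $(z_j,w_j)\mapsto(\bar z_j,\bar w_j)$ realise the change of sign and the conjugation. For $c_j'=c_j+\delta$, consider
\[
(\alpha,z_j,w_j)\longmapsto\bigl(\alpha+\ln|w_j|\,d\delta,\ z_jc_j'/c_j,\ w_j\bigr).
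\]
It is smooth, because $\delta$ and its derivatives are $O(|z_jw_j|^\nu)$ for all $\nu$. By \eqref{e:rel} it equals $\iota'_-\circ\iota_-^{-1}$ on the dense set $\{w_j\neq0\}$, so it is a morphism. Its inverse is given by the same formula with $c$ and $c'$ exchanged.

(a) By Lemma~\ref{l:ext}, the change of chart extends to a morphism $\psi:N(c)\to N(c')$ with $\psi(0)=0$. The critical set of $F$ is the union of the submanifolds $\{\zeta_i=0\}$ and $\{z_j=w_j=0\}$, of codimensions $2$ and $4$. Near the origin $\psi$ matches them with those of $N(c')$, and we number them accordingly. In particular, $c_j$ and $c_j'$ have the same zero set.

The flows of $I_i'$ and $J_j'$ are $2\pi$-periodic and fix the origin. So they are also $2\pi$-periodic near the origin of $N(c)$, and $I_i',J_j'\in\Span_\Z(I,J)$. By symmetry the two families span the same lattice. In this lattice, $\pm I_i$ are the only primitive elements whose flow fixes $\{\zeta_i=0\}$ pointwise, and likewise $\pm J_j$ for $\{z_j=w_j=0\}$. Hence $J_j'=\pm J_j$ and, by positivity, $I_i'=I_i$.

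Fix $j$, and a stratum whose label vanishes only at $j$. The map $\psi$ sends it to a stratum of the same kind, and sends the two adjacent open strata $s_\pm$ to the two adjacent open strata $s'_\pm$. Changing the sign of $c_j'$ if necessary, we may assume that the signs at $j$ correspond. Lemma~\ref{l:zero} gives $\psi\iota_{s_\pm}=\iota'_{s'_\pm}\Phi^{dg_\pm}$. By \eqref{e:pass}, at generic points,
\[
d\ell(c_j')-d\ell(c_j)\in d(g_--g_+)+2\pi\Span_\Z(dI,dJ).
\]
Let $b_0$ be an interior point of $Q$ at which $c_j$ vanishes and the other $c_i$ do not. Let $b(t)$, $t\ge0$, be a short segment leaving $\{c_j=0\}$ transversally at $b_0$. Along it, $\ln c_j-\ln t$ and $\ln c_j'-\ln t$ are smooth up to $t=0$. Therefore the covector $(\ln t)\,(dh_j'-dh_j)(b(t))$ is smooth up to $t=0$, which forces $(dh_j'-dh_j)(b(t))$ to vanish to infinite order. This holds for an open set of directions and for a dense set of points $b_0$. Hence $h_j'-h_j$ is flat along $\{c_j=0\}$. A conjugation gives $J_j'=J_j$.

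Finally, the label $s_j$ of a point is $0$ if the flow of $dh_j(0)$ fixes it. Otherwise it is $+$ or $-$ according as this flow converges for $t\to-\infty$ or for $t\to+\infty$. So $\psi$ preserves the labels.
\end{proof}

\section{The tiling}\label{s:tiling}

Let $\Lambda$ be of toric-focus type. Each of its points is the centre of a chart. By Lemma~\ref{l:unique} and the embeddings $\iota_s$, the corner $Q$ and the functions $I_i$ are locally constant along $\Lambda$, so they are the same for all charts. The leaf is a finite union of orbits of $T_0^*\R^n$. Those of depth zero are open in $\Lambda$, and their union is dense. Put
\[
P=\{f\in\cO:\ \Phi^{2\pi df}=\id\text{ near }\Lambda\}.
\]

\begin{prop}\label{p:P}
The group $P$ is a lattice, and a basis of $P$ has independent differentials at $0$. Each open orbit has stabiliser $2\pi\,dP(0)+\Span dI(0)$. For every chart, the $I_i$ and $J_j$ form part of a basis of $P$, and the classes $v_j$ of the $dh_j(0)$ in $V=T_0^*\R^n/\Span dP(0)$ are independent.
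\end{prop}

\begin{proof}
Let $\chi:N(c)\to M$ be a chart. By the identity principle, $I_i,J_j\in P$. If $f\in P$ and $df(0)\in\Span(dI,dJ)(0)$, then $\Phi^{2\pi df}$ fixes the origin of $N(c)$. Since $\chi$ is injective near the origin, $\Phi^{2\pi df}$ is the identity there. Hence
\begin{equation}\label{e:prim}
f\in P,\quad df(0)\in\Span(dI,dJ)(0)\quad\Longrightarrow\quad f\in\Span_\Z(I,J).
\end{equation}
Take first a chart of an open orbit. The stabiliser of this orbit is discrete modulo $\Span dI(0)$. By \eqref{e:prim}, $f\mapsto2\pi df(0)$ embeds $P/\Span_\Z(I)$ in this discrete quotient. This map is onto. Indeed, if $g$ is linear and $dg$ stabilises the orbit, Lemma~\ref{l:zero} gives $\chi\Phi^{dg}=\chi\Phi^{df}$ with $df(0)\in\Span dI(0)$, and then $g-f\in2\pi P$ by the identity principle. This proves the first two assertions. For a general chart, \eqref{e:prim} shows that $P/\Span_\Z(I,J)$ has no torsion.

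The space $\Span dP(0)$ acts on $\Lambda$ through a compact torus $\T$, so every point is recurrent under each of its one-parameter subgroups. Let $\alpha=\sum a_j\,dh_j(0)$ with some $a_j\ne0$. In the chart, a point whose only non-zero coordinate is a small $z_j$ or $w_j$, according to the sign of $a_j$, converges to the centre under $\Phi^{t\alpha}$. It is not recurrent, so $\alpha\notin\Span dP(0)$.
\end{proof}

To an orbit $\Omega$ with chart $\chi$ we attach the parallelepiped $\Pi_\Omega=\sum_j[-\frac12,\frac12]v_j\subset V$. Its faces are labelled by the sign vectors $s$: on the face $s$, the $j$-th coordinate equals $s_j/2$ whenever $s_j\ne0$. Let $\Omega_s$ be the image under $\chi$ of the stratum $s$. The chart $\chi\iota_s$ shows that the face $s$ is a translate of $\Pi_{\Omega_s}$. Gluing by these translations, we obtain a finite cell complex $X$ with one cell for each orbit. It is connected because $\Lambda$ is, and by Lemma~\ref{l:unique} it does not depend on the charts.

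\begin{prop}\label{p:X}
$X$ is the quotient, by a lattice $L$, of a face-to-face tiling of $V$. The tiling is unique up to translation.
\end{prop}

\begin{proof}
Let $O$ be an open orbit, that is, a vertex of $X$, and let $p\in O$. The corners of cells at $O$ are the pairs $(\Omega,s)$ with $\Omega_s=O$. Such a corner spans the relatively open cone
\[
C(\Omega,s)=\Bigl\{-\sum t_js_jv_j:\ t_j>0\Bigr\}.
\]
We claim that these cones form a partition of $V$.

Let $y\in C(\Omega,s)$ and $\hat y=-\sum t_js_j\,dh_j(0)$. In the chart we see that $\Phi^{t\hat y}p$ converges to a point of $\Omega$ as $t\to+\infty$. If also $y\in C(\Omega',s')$, the two lifts of $y$ differ by an element of the Lie algebra of $\T$. Its flow tends to the identity along some sequence $t\to+\infty$. So the two limits agree, and $\Omega=\Omega'$. Then $s=s'$, since the $v_j$ are independent.

Now let $y\in V$ be arbitrary, with a lift $\hat y$. Along a sequence $\nu\to+\infty$, the points $\Phi^{\nu\hat y}p$ converge to the centre of a chart $\chi$ of some orbit $\Omega$. We may assume that they are equal to $\chi(p_\nu)$, where $p_\nu\to0$ in a fixed stratum $s$; then $\Omega_s=O$. We have $p_\nu=\Phi^{\alpha_\nu}\iota_s(0)$ with $\alpha_\nu=-\sum t_{j\nu}s_j\,dh_j(0)+O(1)$ and $t_{j\nu}>0$. The stabiliser of $p$ projects to $0$ in $V$, so
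\[
\nu y=-\sum t_{j\nu}s_jv_j+O(1).
\]
Hence $y$ lies in the closure of $C(\Omega,s)$, which is a union of cones of our family. The claim follows.

Thus a neighbourhood of each vertex of $X$ is identified, by translations on each cell, with an open subset of $V$. The same holds at every point, since the local structure of $X$ is constant along each open cell. So $X$ is a compact connected manifold with an atlas whose transitions are translations. The constant vector fields define a transitive, locally free action of $V$. Hence $X\simeq V/L$, and the cells lift to the required tiling.
\end{proof}

An oriented edge of $X$ is an orbit of depth one. By Lemma~\ref{l:unique} it determines a function $c$, up to conjugation and addition of a real function flat along $\{c=0\}$. The charts $\chi\iota_s$ show that parallel edges of a cell determine the same class of functions. For each zone $j$ we choose an orientation and a function $c_j$ in its class. By Lemma~\ref{l:unique}(b), every orbit $\Omega$ then has a chart defined on $N\bigl((c_j)_{j\in Z(\Omega)}\bigr)$. We have obtained items 1 to 3 of Definition~\ref{d:datum}.

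\section{The regularised actions}\label{s:actions}

Choose a chart $\chi_O$ of each open orbit. Let $\chi$ be a chart of an orbit $\Omega$ as above. For each vertex $s$ of $\Pi_\Omega$, Lemma~\ref{l:zero} gives $g_s\in\cO$ such that
\begin{equation}\label{e:g}
\chi\iota_s=\chi_{\Omega_s}\Phi^{dg_s}.
\end{equation}
Consider an edge $E$ of $\Pi_\Omega$, of zone $j$, oriented from the vertex $s$ to the vertex $s'$. Put $O=\Omega_s$ and $O'=\Omega_{s'}$. By \eqref{e:pass},
\begin{equation}\label{e:f}
\chi_{O'}=\chi_O\,\Phi^{d(\ell(c_j)+f_E)}\quad\text{over }Q\setminus\Sigma_j,\qquad\text{where } f_E=g_s-g_{s'}.
\end{equation}
By the identity principle, the first equality determines $f_E\in\cO$ modulo $2\pi P$. So $f_E$ depends only on the edge of $X$, and $f$ is a cellular 1-cochain with values in $\cO/2\pi P$. The second equality shows that it is a cocycle. Changing the charts $\chi_O$ adds a coboundary.

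\begin{defi}
The \textbf{regularised action} is the class $S$ of $f$ in
\[
H^1(X;\cO/2\pi P)=\operatorname{Hom}(L,\cO/2\pi P).
\]
\end{defi}

This completes the datum of the germ. Composing the relations \eqref{e:f} along a loop of class $\gamma$ gives $\chi_O=\chi_O\Phi^{dA_\gamma}$, with $A_\gamma$ as in \eqref{e:A}. Thus $dA_\gamma$ is a period form, and $A_\gamma$ is an action integral.

\section{Uniqueness}\label{s:uniq}

The choices made so far are the origin of the tiling, the orientations of the zones and the functions $c_j$. If $c_j$ is changed within its class, the function $\ell(c_j)$ changes by a smooth function modulo $2\pi P$, by \eqref{e:ell}. The first equality in \eqref{e:f} shows that $f_E$ changes by the opposite amount. So $A$ is unchanged. The same holds when a zone is reoriented. Hence different choices give equivalent data.

Let now $\Psi$ be an equivalence from $(M,F)$ to $(M',F')$, and let $\chi:N(c)\to M$ be a chart. The fibres of $N(c)$ are connected, so $F'\Psi\chi=G\circ F$ for a map $G$ defined on $Q$. This map is smooth: restrict to a chart of depth zero and use Whitney's theorem as in Lemma~\ref{l:zero}. Charts whose images share a point of $\Lambda$ give the same germ $G$. Hence $F'\Psi=G\circ F$ near $\Lambda$, and by symmetry $G:Q\to Q'$ is a diffeomorphism.

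After replacing $F'$ by $G^{-1}F'$, the map $\Psi$ is a morphism and carries charts to charts. Therefore \emph{equivalent germs have equivalent data, and one can even achieve $A'=A$ in Definition~\ref{d:eq}.}

\section{Injectivity}\label{s:inj}

Fix a datum. Complete a basis of $P$ to a coordinate system by functions $y_1,\dots,y_k$. This identifies each quotient $T_b^*\R^n/\Span dP(b)$ with $V$. Let $[\alpha]\in V$ be the class of a covector, and put $v_j(b)=[dh_j(b)]$. We fix a norm on $V$.

\begin{lemm}\label{l:lip}
For $b$ near $0$, the cones of the tiling at each vertex still form a complete fan when the $v_j$ are replaced by the $v_j(b)$. Moreover there is a constant $C$ such that, for all such $b$ and all numbers $t_j\ge t>0$,
\[
\Bigl|\sum_jn_j(\gamma)\,t_j\,v_j(b)\Bigr|\ \ge\ \frac tC\,|\gamma|\qquad(\gamma\in L).
\]
\end{lemm}

\begin{proof}
There are finitely many fans. A complete simplicial fan stays complete when its generators are slightly moved, or multiplied by positive numbers. Let $\Delta:V\to V$ be a continuous map that is affine on each tile and sends each edge vector $v_j$ to $t_jv_j(b)$. By the above, $\Delta$ is a local homeomorphism. It multiplies the lengths of paths by at least $t/C$, where $C$ depends only on the finitely many bases $(v_j)_{j\in Z(\sigma)}$ given by the tiles $\sigma$. So paths lift, $\Delta$ is a homeomorphism, and $\Delta^{-1}$ is $C/t$-Lipschitz. Finally, $\Delta(y+\gamma)-\Delta(y)=\sum n_j(\gamma)t_jv_j(b)$.
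\end{proof}

\begin{lemm}\label{l:moser}
Let $\delta:L\to\cO$ be a homomorphism whose values are flat along $\Sigma$. There is a diffeomorphism $G$ of $Q$ that fixes every element of $P$, such that $G-\id$ is flat along $\Sigma$ and $(A+\delta)\circ G=A$.
\end{lemm}

\begin{proof}
Lift $S$ to a homomorphism $L\to\cO$ and put $A^u=A+u\delta$, for $0\le u\le1$. Off $\Sigma$ we have
\[
[dA^u_\gamma(b)]=\sum_jn_j(\gamma)\bigl(-\ln|c_j(b)|\bigr)v_j(b)+O(|\gamma|).
\]
All the numbers $-\ln|c_j(b)|$ tend to $+\infty$ as $b\to0$. By Lemma~\ref{l:lip}, the linear map $\gamma\mapsto[dA^u_\gamma(b)]$ therefore has a uniformly bounded inverse near $0$. Its entries are single-valued, and their derivatives grow at most like negative powers of the distance to $\Sigma$. The same is then true of the inverse.

Hence the equations $dA^u_\gamma(Y_u)=-\delta_\gamma$, $\gamma\in L$, have a unique solution $Y_u$ that is a combination of the $\partial/\partial y_l$, and $Y_u$ extends to a smooth vector field flat along $\Sigma$. This field annihilates $P$, so it is tangent to the faces of $Q$. Its flow $G_u$ satisfies $A^u\circ G_u=A$. Take $G=G_1$.
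\end{proof}

Let $M$ and $M'$ have equivalent data. Compose $F'$ with the inverse of the diffeomorphism of Definition~\ref{d:eq}. By (a) we may use the same functions $c_j$ for both systems, and by (b) the difference $S'-S$ is then flat along $\Sigma$. Now replace $F'$ by $G^{-1}F'$, with $G$ given by Lemma~\ref{l:moser}. The actions of $M'$ become equal to $A$. Its zone functions become $c_j\circ G$, which differ from the $c_j$ by real functions flat along $\Sigma$, so we may again use the $c_j$. The two systems now have the same datum, and it remains to prove the following.

\begin{prop}\label{p:glue}
Two germs with the same datum are isomorphic by an $F$-preserving symplectomorphism.
\end{prop}

\begin{proof}
Since $S=S'$, we can choose the charts $\chi_O$ and $\chi'_O$ so that the cocycles $f$ and $f'$ are equal. For each cell $\Omega$, take charts $\chi$ and $\chi'$ of the two systems, defined on the same model. Let $g_s$ and $g_s'$ be given by \eqref{e:g}. By \eqref{e:f}, the class of $g_s-g_s'$ modulo $2\pi P$ does not depend on $s$. Composing $\chi'$ with a flow, we may assume that $g_s=g'_s$ for all $s$.

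Let $m=\chi(p)\in\Lambda$. Inverting $\chi$ near $p$, we obtain a germ of morphism $\Psi_m=\chi'\chi^{-1}$ at $m$. We claim that it depends only on $m$.

If $m$ lies in an open orbit $O$, then $\Psi_m=\chi'_O\chi_O^{-1}$ for some local inverse of $\chi_O$. By Proposition~\ref{p:P}, two preimages of $m$ under $\chi_O$ differ by a map $\Phi^{2\pi dg}$ with $g\in P$. Both $\chi_O$ and $\chi_O'$ are invariant under this map, so the claim holds. For general $m$, two candidates for $\Psi_m$ agree near the points of the open orbits close to $m$. By Lemma~\ref{l:ext} they agree near $m$.

The germs $\Psi_m$ are locally given by a single map and $\Lambda$ is compact, so they define a morphism $\Psi$ on a neighbourhood of $\Lambda$. Exchanging the two systems gives its inverse. Since $F$ and $F'$ are proper, the neighbourhoods can be taken saturated.
\end{proof}

\section{Surjectivity}\label{s:surj}

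Fix a datum, and lift $S$ to a homomorphism $L\to\cO$. We first build a system $\tilde M$ from the tiling of $V$, and then divide it by $L$. We work over a neighbourhood of $0$ on which Lemma~\ref{l:lip} holds and all $|c_j|<e^{-R}$, where $R\ge2$ will be chosen large.

\paragraph{Blocks.} For a cell $\tau$ of the tiling, let $U_\tau$ be the quotient of $N\bigl((c_j)_{j\in Z(\tau)}\bigr)$ by the maps $\Phi^{2\pi dg}$, $g\in P$. By item 3 of Definition~\ref{d:datum}, we can complete $(I_i,J_j)_{j\in Z(\tau)}$ to a basis of $P$ and include the added functions among the $\xi_l$. The quotient then just makes some of the $x_l$ periodic, so $U_\tau$ is a symplectic manifold. If $\tau$ is the face $s$ of $\sigma$, we have an open embedding $\iota_s:U_\tau\to U_\sigma$.

Let $K_\tau\subset U_\tau$ be the set of points having a representative with
\[
[\alpha]=0,\qquad|z_j|\le1,\quad|w_j|\le1\qquad(j\in Z(\tau)).
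\]
The moduli $|z_j|,|w_j|$ of such a representative are well defined, and $F$ is proper on $K_\tau$. The map $\iota_s$ identifies $K_\tau$ with the closed subset of $K_\sigma$ where $|z_j|=1$ for $s_j=+$ and $|w_j|=1$ for $s_j=-$. Since $|c_j|<1$, these subsets intersect as the faces of $\sigma$ do. Let $\tilde M$ be obtained by gluing all the $K_\tau$ by the maps $\iota_s$. This is a locally finite gluing of Hausdorff spaces along closed faces, so $\tilde M$ is Hausdorff.

\paragraph{The atlas.} Fix $\tau$. For each cell $\sigma\supset\tau$, in which $\tau$ is the face $s$, consider the part of $K_\sigma$ where
\[
|z_j|,|w_j|<1\ \text{ if }s_j=0,\qquad|z_j|>\tfrac12\ \text{ if }s_j=+,\qquad|w_j|>\tfrac12\ \text{ if }s_j=-.
\]
The union $W_\tau$ of these parts is open, and the $W_\tau$ cover $\tilde M$. Map each part to $U_\tau$ by $\iota_s^{-1}$. By \eqref{e:rel}, the image of a point has a representative with the same $z_j,w_j$ for $j\in Z(\tau)$, and with
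\begin{equation}\label{e:cone}
[\alpha]=-\sum_{s_j\ne0}t_js_jv_j(b),
\end{equation}
where $t_j=-\ln|z_j|$ if $s_j=+$, and $t_j=-\ln|w_j|$ if $s_j=-$.

By Lemma~\ref{l:lip}, the cones \eqref{e:cone}, with $t_j\geq0$ and $\sigma\supset\tau$, form a complete fan in the quotient of $V$ by the span of the $v_j(b)$, $j\in Z(\tau)$. So every point of $U_\tau$ has a representative of the form \eqref{e:cone}, and the resulting $t_j,|z_j|,|w_j|$ are unique and continuous. Our map is therefore a homeomorphism from $W_\tau$ onto the open subset of $U_\tau$ where $t_j<\ln2$ and $|z_j|,|w_j|<1$.

Let $p\in W_\tau$, and let $\sigma$ be the smallest cell with $p\in K_\sigma$. Then $\sigma\supset\tau$ and $p\in W_\sigma$. Near $p$, the transition from $W_\tau$ to $W_\sigma$ is $\iota_s$, as one sees on each block containing $p$. Hence $\tilde M$ is a symplectic manifold with a momentum map $F$, locally as in Definition~\ref{d:tf}.

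\paragraph{The quotient.} Put $\lambda(t)=\frac12\max(0,1+R^{-1}\ln t)$, with $\lambda(0)=0$. Define $\mu:K_\tau\to\tau$ by
\[
\mu=\text{centre}(\tau)+\sum_{j\in Z(\tau)}\bigl(\lambda(|z_j|)-\lambda(|w_j|)\bigr)v_j .
\]
Since $|c_j|<e^{-R}$, these maps agree on faces. They define a continuous map $\mu:\tilde M\to V$, and $(F,\mu)$ is proper. Let $\beta$ be a covector. Inside a block of maximal dimension, the flow of $\beta$ changes $\ln|z_j|$ and $\ln|w_j|$ at a rate $O(|\beta|)$. So it moves $\mu$ at speed at most $C|\beta|/R$, with $C$ independent of $R$. In particular the flows are complete.

An element $\gamma\in L$ preserves the zones, so it identifies $K_\tau$ with $K_{\tau+\gamma}$ for every $\tau$. Let $\theta_\gamma$ be the resulting automorphism of $\tilde M$, composed with $\Phi^{dS_\gamma}$. This is an action of $L$ by morphisms. Since $|dS_\gamma|=O(|\gamma|)$, for $R$ large we have
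\[
|\mu(\theta_\gamma p)-\mu(p)-\gamma|\le\tfrac12|\gamma| .
\]
Hence the action is free and proper. Choosing $\gamma$ close to $-\mu(p)$ and iterating, we also see that every orbit of $L$ meets the preimage under $\mu$ of a fixed ball. So $M=\tilde M/L$ is a symplectic manifold on which $F$ is proper.

\paragraph{The datum of $M$.} The inverses of the maps $W_\tau\to U_\tau$ extend to charts $\chi_\tau$ of $\tilde M$, and $\chi_\sigma\iota_s=\chi_\tau$ by Lemma~\ref{l:ext}. A point of $K_\sigma$ over $0$ has a label $s$, which defines a face of $\sigma$. This face is unchanged by the gluings and by the flows, and the points with a given face $\tau$ form the orbit of $\chi_\tau(0)$. Thus the fibre of $M$ over $0$ is a connected leaf of toric-focus type, and its orbits are the cells of $V/L$, with the given incidences and functions $c_j$.

The lattice that Proposition~\ref{p:P} attaches to $M$ contains $P$. Its rank is at most $n-k$, because there is a chart of depth $k$. It equals $P$, because the torus generated by $P$ preserves $\mu$ and acts faithfully on the blocks, hence on $M$.

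Finally, for an edge of zone $j$ from $a$ to $a'$, we have $\chi_{a'}=\chi_a\Phi^{d\ell(c_j)}$ by \eqref{e:pass}. We also have $\theta_\gamma\chi_a=\chi_{a+\gamma}\Phi^{dS_\gamma}$. So the cocycle \eqref{e:f} of $M$ has sum $S_\gamma$ along a loop of class $\gamma$. Hence $M$ has the prescribed datum, and Theorem~\ref{t:main} is proved. \qed

\begin{rema}
Modulo the torus action, a regular fibre of $\tilde M$ is glued from parallelepipeds with edges $-\ln|c_j(b)|\,v_j(b)$. By the proof of Lemma~\ref{l:lip}, it is a copy of $V$. It follows that the regular fibres of $M$ are connected, and that their period lattice is generated by $2\pi\,dP$ and the $dA_\gamma$.
\end{rema}

\section{Normal forms}\label{s:normal}

\paragraph{Markings.} Consider a non-splitting datum. The conormal space of $\Sigma_j$ at $0$ projects onto $\R v_j$ and meets $\Span dP(0)$ in $\R\,dJ_j(0)$. So the zones over $\Sigma^i$ have parallel vectors $v_j$ and the same $J_j$ up to sign. The tiling has only $k$ edge directions, hence it is a grid. The zones over $\Sigma^i$ are the $L$-orbits of the slabs in the $i$-th direction. We number them $(i,a)$, $0\le a<m_i$, in cyclic order, orient them in the same way, and give them the same function $J_i$. The form $n_{i,a}=n_i$ does not depend on $a$, and $n_1,\dots,n_k$ are independent. A lift of $S$ to $\cO$ can thus be written $\sum n_iS_i$, and
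\[
A_\gamma=\sum_in_i(\gamma)A_i,\qquad A_i=S_i+\sum_a\ell(h_{i,a}+\ii J_i).
\]
We use here the principal determination of the logarithm, for which $\ell$ is H\"older continuous near $0\in\C$.

A \emph{marking} consists of a combinatorial identification of the grid with the standard one, which fixes these numberings and orientations, of a basis of $P$ beginning with the $I$'s and the $J_i$, and of the lift of $S$. The \emph{discrete type} consists of $n$, $k_e$ and the subgroup $L\subset\Z^k$ acting on the grid; it determines the $m_i$. We take the $h_i=h_{i,0}$ and the basis of $P$ as coordinates. What remains are the tuples $D_i$, subject to \eqref{e:cond}.

By Sections~\ref{s:uniq} and~\ref{s:inj}, the marked germs given by $D$ and $D'$ are equivalent if and only if there is a diffeomorphism $G$ of $Q$, fixing each element of $P$, such that
\begin{equation}\label{e:marked}
h'_{i,a}\circ G-h_{i,a}\in\cI_i\quad(0\le a<m_i),\qquad A_i'\circ G=A_i .
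\end{equation}
By \eqref{e:ell}, this implies that the entries of $D_i'\circ G-D_i$ lie in $\cI_i$. If $k=1$, then $G-\id$ is flat along $\Sigma$, so the Taylor expansion of $D_1$ along $\Sigma$ is an invariant.

We shall use the following estimate. Since $\partial h_{i,a}/\partial h_j$ vanishes on $\Sigma^i$ for $j\ne i$, off $\Sigma^i$ we have
\begin{equation}\label{e:diag}
\frac{\partial A_i}{\partial h_i}\to+\infty\ \text{ as }b\to0,\qquad\frac{\partial A_i}{\partial h_j}=O(1)\quad(j\ne i).
\end{equation}

\paragraph{The complements.} For $T\subset\{1,\dots,k\}$, put $\cK_T=\bigcap_{j\notin T}\cI_j$, with $\cK_T=\cO$ if $T$ is the whole set. For $T\neq\emptyset$, let $\cI_T$ be the space of germs flat along $\Sigma^T=\bigcap_{i\in T}\Sigma^i$, and choose a linear complement $E_T$ of $\cK_T\cap\cI_T$ in $\cK_T$. Put $E_\emptyset=\cK_\emptyset$.

Suppose that $g$ is flat along $\Sigma^T\cap\Sigma^j$ for all $j\notin T$. Borel's summation of its Taylor series in the variables $(h_i,J_i)_{i\in T}$ gives an element of $\cK_T$. So $g$ is congruent modulo $\cI_T$ to a unique element of $E_T$. Moreover $E_{T'}\subset\cI_T$ unless $T\subset T'$. By descending induction on $|T|$, each $g\in\cO$ is uniquely a sum $\sum_Tg_T$ with $g_T\in E_T$, and
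\[
g\in\cI_T\iff g_{T'}=0\text{ for all }T'\supset T .
\]
In particular $\cK_T=\bigoplus_{T'\subset T}E_{T'}$, and $C_i=\bigoplus_{T\ni i}E_T$ is a complement of $\cI_i$. Call $D$ \emph{normal} if $(D_i)_T=0$ whenever $i\notin T$. We must show that each class contains exactly one normal $D$.

\paragraph{Existence.} We treat the sets $T$ in order of decreasing size. At step $T$ we remove the components $(D_i)_T$, $i\notin T$, by an equivalence that changes $D$ only by elements of $\cK_T$. This does not affect the earlier steps.

First, for $i\notin T$ and $a\ge1$, subtract from $h_{i,a}$ its component $(h_{i,a})_T\in\cK_T\subset\cI_i$, and correct $S_i$ so that $A_i$ is unchanged. By \eqref{e:ell} the correction lies in $\cK_T$.

Next, put $\delta_i=(S_i)_T$ for $i\notin T$. By \eqref{e:diag}, the matrix $(\partial A_i/\partial h_j)_{i,j\notin T}$ has a bounded inverse near $0$, even after a bounded perturbation. It is smooth outside the $\Sigma^i$, $i\notin T$, along which the $\delta_i$ are flat. The proof of Lemma~\ref{l:moser} therefore gives a diffeomorphism $G$ that moves only the coordinates $h_i$, $i\notin T$, such that $G-\id$ has components in $\cK_T$ and $A_i\circ G=A_i-\delta_i$ for $i\notin T$. For $i\notin T$, replace $S_i$ by $S_i-\delta_i$ and keep the $h_{i,a}$. For $i\in T$, replace $D_i$ by $D_i\circ G$. The new tuple is equivalent to the old one by \eqref{e:marked}, and it has the required properties.

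\paragraph{Uniqueness.} Let $D$ and $D'$ be normal and satisfy \eqref{e:marked}. We show by descending induction on $T\ne\emptyset$ that $D'-D$ is flat along $\Sigma^T$. Let $\rho$ be the distance to $\Sigma^T$. Note that $G$ preserves $\Sigma^T$.

Let $i\notin T$. The components $(D_i'-D_i)_{T'}$ vanish for $T'\supsetneq T$ by induction, and for $T'=T$ by normality. So $D_i'-D_i$ is flat along $\Sigma^T$, and
\[
A_i\circ G-A_i=(A_i-A_i')\circ G=O(\rho^\infty)\qquad(i\notin T).
\]
For $i\in T$, \eqref{e:marked} gives $h_i\circ G-h_i=O(\rho^\infty)$.

By \eqref{e:diag}, the symmetric part of $(\partial A_i/\partial h_j)_{i,j\notin T}$ is at least the identity near $0$, and $\partial A_i/\partial h_j$ is bounded for $i\notin T$, $j\in T$. Integrate the $dA_i$, $i\notin T$, along the segment from $b$ to $G(b)$. This segment avoids $\Sigma$ if no $J_i$ vanishes at $b$, and such points are dense. We obtain $h_i\circ G-h_i=O(\rho^\infty)$ for $i\notin T$ as well. So $G-\id$ is flat along $\Sigma^T$. For $i\in T$, the entries of $D_i'\circ G-D_i$ lie in $\cI_i\subset\cI_T$, and hence so do those of $D_i'-D_i$. This completes the induction.

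Taking $T=\{i\}$, the entries of $D_i'-D_i$ lie in $\cI_i\cap C_i=0$. Theorem~\ref{t:normal} is proved. \qed

\section{Further remarks}

\paragraph{Leaves that are not products.} Let $Q=\C^2$, with coordinates $c_1,c_2$. Put $c_3=c_1+c_2$, $P=\Z J_1+\Z J_2$ and $S=0$. Cut the hexagon spanned by $v_1$, $v_2$ and $v_3=v_1+v_2$ into three parallelograms, and tile the plane by translates of this hexagon. This is a datum with three zones. It gives a leaf in dimension eight with three fixed points, each carrying two focus-focus blocks. The critical values form three planes, whereas an almost direct product of two focus-focus singularities has two. This is the pattern of the hypertoric Hitchin system of the graph with two vertices joined by three edges \cite{GM}.

Non-splitting already fails in dimension six. Take coordinates $(y,J_1,J_2)$, the lattice $P=\Z J_1+\Z J_2$, a circle $X$ with two edges, $c_j=y+\ii J_j$ and $S=0$. The leaf is the union of two 3-spheres meeting along two circles, and the two vanishing cycles are independent.

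When the datum is real analytic, so are the atlas and the action of $L$ in Section~\ref{s:surj}. Both examples are therefore analytic, and analyticity alone does not imply non-splitting. Compare \cite[\S5]{Z2}, and see \cite{KO} for references to other splitting examples.

\paragraph{Flat moduli in rank zero.} Take $Q=\C^2$ and the grid with one tile. Let $S_1=\varphi(J_2)$ and $S_2=0$, where $\varphi$ is a non-zero germ flat at $0$. This datum has the same Taylor series at the origin as the direct product, for which $S=0$. The two germs are nevertheless inequivalent. In the product, each $A_i$ vanishes on $\Sigma^i$. In the other system, the restriction of $A_1$ to $\Sigma^1$ is $\varphi(J_2)$, which is not the restriction of an element of $2\pi P$.

\paragraph{The role of the actions.} The functions $h_j$ cannot be omitted from the datum. Already for a twice pinched torus, $\ell(c+|c|^2g)+\ell(c-|c|^2g)-2\ell(c)$ is smooth for every smooth real function $g$, so the actions do not determine them. The relation between the affine structure and the symplectic class in dimension four is studied in \cite{T}.

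\paragraph{Hyperbolic blocks.} These are not treated here. In their presence the nearby level sets may be disconnected and the space of leaves may branch, so the invariants can no longer be described by functions on a single corner.

\end{document}
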